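# Cosection localization by a single Euler class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiem and Li constructed a cosection localized Gysin map on intersection homology, using a blow-up and the decomposition theorem. We show that their map is the cap product with the Euler class of one explicit continuous section. This proves their theorem in a few lines, for all Borel–Moore classes and with no hypothesis on the singularities. We also reprove their main application, the cohomological field theory of a quasi-homogeneous singularity.

## 1. Introduction

Let $E$ be a vector bundle of rank $r$ on a complex Deligne–Mumford stack $Y$. Let $s$ be a section and $\sigma:E\to\mathcal O_Y$ a cosection with $\sigma(s)=0$. Writing $Z(\cdot)$ for zero loci, put
$$X=Z(s),\qquad S=Z(s)\cap Z(\sigma),\qquad \iota:S\hookrightarrow X.$$
Let $H_*$ denote Borel–Moore homology and $s^!:H_i(Y)\to H_{i-2r}(X)$ the usual Gysin map. Let $\epsilon_Y:IH_*(Y)\to H_*(Y)$ be the natural map from intersection homology.

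The main theorem of Kiem and Li is the following.

> **Theorem** ([KL, Theorem 3.2]). If $Y$ is normal, there is a homomorphism $s^!_\sigma:IH_i(Y)\to H_{i-2r}(S)$ with $\iota_*\circ s^!_\sigma=s^!\circ\epsilon_Y$.

They obtain a map on all of $H_i(Y)$ when $(E,s,\sigma)$ extends to a smooth stack in which $Y$ is the zero locus of $\sigma(s)$ [KL, Theorem 3.11]. They apply these maps to construct a cohomological field theory [KL, Theorem 4.6].

### Previous proofs

Kiem and Li blow up $Z(\sigma)$ and lift homology classes to the blow-up. The lifting uses the decomposition theorem, or resolution of singularities in the embedded case. They then show that their formula is independent of the lift and of the blow-up. For a general Borel–Moore class they have no such lift [KL, §3.2].

I know of no other proof of their theorem. Chang, Kiem and Li [CKL] redescribe the field theory by an algebraic cycle, but deduce its axioms from [KL]. Kiem and Park [KP] reinterpret cosection localization on Chow groups through shifted symplectic geometry. Field theories have also been constructed by analysis [FJR] and by matrix factorizations [PV, FK].

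### What is new

Given a Hermitian metric $h$ on $E$, define a section $\sigma^\dagger$ by $\sigma(v)=h(v,\sigma^\dagger)$.

**Theorem 1.** *Let $Y$ be arbitrary, and assume only that $s$ and $\sigma$ are continuous and that $\operatorname{Re}\sigma(s)\le0$. Then $s-\sigma^\dagger$ vanishes exactly on $S$. Its Euler class*
$$\theta=e(E,s-\sigma^\dagger)\in H^{2r}(Y,Y\setminus S)$$
*is independent of $h$ and commutes with pullback. The homomorphism*
$$H_i(Y)\to H_{i-2r}(S),\qquad \xi\mapsto\xi\cap\theta,$$
*satisfies $\iota_*(\xi\cap\theta)=s^!\xi$.*

This contains [KL, Theorem 3.11], and composing with $\epsilon_Y$ gives [KL, Theorem 3.2]. Theorem 2 below shows that the resulting maps are exactly those of Kiem and Li. Both proofs are in Section 2 and use only the formal properties of Thom classes and cap products.

Section 3 treats the application. Since continuous cosections now suffice, the cosection needed there can be written locally as a residue and patched by a partition of unity.

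### Credit

Perturbing a section by a conjugated cosection is an old idea. It underlies Witten's equation [W] and the work of Lee and Parker [LP]. Kiem and Li [KL07, §2.2] intersect algebraic cycles with a smooth almost-splitting of $\sigma$, using transversality and a neighbourhood retract; see also [CLL, Sa]. Oh and Thomas [OT] use the closely related fact that an isotropic section has the same zeros as its real part.

The point here is to use the perturbed section as a *cohomology class with supports on the singular space $Y$*. Then no cycle has to be lifted or moved.

## 2. Proof of the main theorem

### 2.1. Conventions

As in [KL], stacks are separated, carry the classical topology and have paracompact coarse spaces. Coefficients are in $\mathbb C$, although $\mathbb Q$ works equally well. Theorem 1 also applies to closed subsets of such stacks. Hermitian metrics exist by averaging over local isotropy groups and using a partition of unity.

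For $A\subset Y$ closed, write $H^*_A(Y)=H^*(Y,Y\setminus A)$. The cap product
$$H_i(Y)\otimes H^k_A(Y)\to H_{i-k}(A)$$
is associative, is compatible with enlarging $A$, and satisfies the projection formula [I, IX.3].

A continuous section $v$ of $E$ pulls the Thom class $\tau_E$ back to a class $e(E,v)\in H^{2r}_{Z(v)}(Y)$. By definition, $s^!\xi=\xi\cap e(E,s)$. We use two standard properties.

* **(E1)** Euler classes commute with pullback, and $e(E\oplus E',v\oplus v')=e(E,v)\cup e(E',v')$.
* **(E2)** Let $v_t$, for $0\le t\le1$, be a homotopy of sections whose zeros lie in a fixed closed set $A$. Then $e(E,v_t)\in H^{2r}_A(Y)$ is independent of $t$. More generally, if $c\in H^*_K(Y)$ and $K\cap Z(v_t)\subset A$ for all $t$, then $c\cup e(E,v_t)\in H^*_A(Y)$ is independent of $t$.

Property (E2) holds because the classes are restrictions of one class in $H^*_{A\times[0,1]}(Y\times[0,1])$.

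### 2.2. Proof of Theorem 1

For $t>0$ we have
$$\operatorname{Re}\sigma(s-t\sigma^\dagger)\le-t|\sigma|^2. \tag{1}$$
At a zero of $s-t\sigma^\dagger$ this forces $\sigma=0$, and hence $s=0$. So $Z(s-t\sigma^\dagger)=S$ for every $t>0$.

Hermitian metrics form a convex set, so $\theta$ is independent of $h$ by (E2). It commutes with pullback by (E1).

For $0\le t\le1$, the zeros of $s-t\sigma^\dagger$ lie in $X$. By (E2), the image of $\theta$ in $H^{2r}_X(Y)$ is $e(E,s)$. Therefore
$$\iota_*(\xi\cap\theta)=\xi\cap e(E,s)=s^!\xi.\qquad\blacksquare$$

### 2.3. Agreement with the Kiem–Li map

Suppose now that the data are algebraic and that $\sigma(s)=0$. Let $\rho:\tilde Y\to Y$ be a proper morphism such that $\rho^*\sigma$ has image $\mathcal O(-D)$, for an effective Cartier divisor $D$. Then $\rho^*s$ is a section of the vector bundle
$$E'=\ker\big(\rho^*E\to\mathcal O(-D)\big).$$
Let $t_D$ be the canonical section of $\mathcal O(D)$, and let $j:Z(\sigma)\to Y$ be the inclusion.

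**Theorem 2.** *If $\xi=\rho_*\tilde\xi+j_*\eta$ in $H_i(Y)$, then in $H_{i-2r}(S)$*
$$\xi\cap\theta=-\rho_*\big(\tilde\xi\cap e(E',\rho^*s)\cap e(\mathcal O(D),t_D)\big)+\eta\cap e(j^*E,j^*s). \tag{2}$$

The right side is Kiem and Li's definition of $s^!_\sigma$ in both of their theorems. In particular, (2) shows that their definition is independent of all choices.

*Proof.* Split $\rho^*E\cong E'\oplus\mathcal O(-D)$ orthogonally. In this splitting,
$$\rho^*(s-\sigma^\dagger)=(\rho^*s,\,-t_D^\dagger).$$
The map $\mathcal O(D)\to\mathcal O(-D)$, $v\mapsto-v^\dagger$, is a conjugate-linear isomorphism of line bundles. It reverses the orientation of the fibres, so it changes the sign of the Thom class. By (E1),
$$\rho^*\theta=-e(E',\rho^*s)\cup e(\mathcal O(D),t_D).$$
Also $j^*\theta=e(j^*E,j^*s)$, since $j^*\sigma=0$. Now apply the projection formula. $\blacksquare$

This completes the proof of the main theorem.

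## 3. The cohomological field theory

### 3.1. The state space

Let $w$ be a quasi-homogeneous polynomial on $V=\mathbb C^N$, of degree $d$ and weights $0<d_k<d$, whose only critical point is $0$. Put
$$\zeta=\operatorname{diag}(e^{\pi i d_k/d}),\qquad J=\zeta^2,$$
so that $w(\zeta x)=-w(x)$. Let $G$ be a finite group of diagonal symmetries of $w$ containing $J$. For $\gamma\in G$, let $m(\gamma)$ be its order and let $N_\gamma=\dim V^\gamma$.

On $B=V^{\gamma_1}\oplus\dots\oplus V^{\gamma_n}$, define $W(x)=\sum_j w(x_j)$. By $G$-invariance of $dw$, the function $W$ has no critical point other than $0$. Set
$$A(B)=\{\operatorname{Re}W\le0\},\qquad \mathsf H(B)=H^*_{A(B)}(B).$$

The cross product gives the Thom–Sebastiani isomorphism
$$\mathsf H(B_1)\otimes\mathsf H(B_2)\cong\mathsf H(B_1\oplus B_2).$$
To see this, put $U_i=\{\operatorname{Re}W_i>0\}$ and $U=\{\operatorname{Re}(W_1+W_2)>0\}$ in $B_1\oplus B_2$. Then $U_1\cap U_2\subset U\subset U_1\cup U_2$. Scaling the other factor to zero retracts $U_i$ and $U\cap U_i$ onto the same set. Mayer–Vietoris and Künneth give the claim.

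The state space of [FJR, KL] is
$$\mathcal H=\bigoplus_{\gamma\in G}\mathcal H_\gamma,\qquad\mathcal H_\gamma=\mathsf H(V^\gamma)^G.$$
The summand $\mathcal H_\gamma$ lies in degree $N_\gamma$, by Milnor's bouquet theorem. The unit is $\mathbf 1=1\in\mathcal H_J=\mathbb C$.

By quasi-homogeneity, $0$ is a regular value of $f=\operatorname{Re}w$ on the unit sphere of $V^\gamma$. We may therefore shrink the support $A(V^\gamma)$, without changing the cohomology, to the weighted cone $A^\circ$ over $\{f\le-\varepsilon\}$ for small $\varepsilon>0$. For $a\in\mathcal H_\gamma$ and $b\in\mathcal H_{\gamma^{-1}}$, the class $a\cup\zeta^*b$ is then supported at the origin. Put
$$\langle a,b\rangle=(-1)^{N_\gamma}\int_{V^\gamma}a\cup\zeta^*b,$$
and let all other sectors pair to zero. This is the pairing of [FJR], up to the sign convention. It is perfect by Poincaré–Lefschetz duality for the ball, whose boundary is divided into $\{f\ge0\}$ and $\{f\le0\}$.

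### 3.2. Spin curves and the statement

Let $\hat G$ be the group generated by $G$ and the weighted scalings, and let $\chi$ be the character by which it acts on $w$. A *spin curve* is a pointed twisted curve $C$ with a principal $\hat G$-bundle $P$, faithful on stabilizers, and an isomorphism $\chi_*P\cong\omega_C^{\log}$. The bundle $\mathcal V=P\times_{\hat G}V$ then carries a map $w:\mathcal V\to\omega_C^{\log}$.

A *rigidification* at a marking $p_j$ of monodromy $\gamma_j$ trivializes $P$ there, compatibly with the residue. It identifies $H^0(\mathcal V|_{p_j})$ with $V^{\gamma_j}$ in such a way that
$$\operatorname{Res}_{p_j}w(x)=w(x(p_j)).$$
Residues are always taken on the coarse curve.

Let $S=S_{g,\underline\gamma}$ be the stack of stable rigidified spin curves of type $\underline\gamma=(\gamma_1,\dots,\gamma_n)$, and let $\mathrm{st}:S\to\overline M_{g,n}$ be the forgetful map. For a map $u$ to $\overline M_{g,n}$, write $S'$ for the pullback of $S$. We use the following standard geometry of these stacks, as do Kiem and Li; see [FJR, §2.2] and [PV].

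* **(M1)** The stack $S$ is smooth and proper, and $\mathrm{st}$ is flat and quasi-finite. If $S\neq\emptyset$, a smooth curve has $|G|^{2g}$ spin structures of type $\underline\gamma$. Each has automorphism group $G$ and has $|G|/m(\gamma_j)$ rigidifications at $p_j$. Thus
$$c_{g,\underline\gamma}:=\frac{|G|^g}{\deg\mathrm{st}}=|G|^{1-g}\prod_j\frac{m(\gamma_j)}{|G|}.$$

* **(M2)** Let $u$ be a loop or tree gluing map. Let $\tilde S_\lambda$ parametrize rigidified spin structures on the normalized curve, with new markings $p_\pm$ of types $\lambda^{\pm1}$. Gluing the two fibres by $\zeta$ defines $\kappa_\lambda:\tilde S_\lambda\to S'$, and
$$[S']=\sum_{\lambda\in G}\frac{m(\lambda)^2}{|G|}\,\kappa_{\lambda*}[\tilde S_\lambda].$$
Indeed, the part of $S'$ of type $\lambda$ has multiplicity $m(\lambda)$, since the smoothing parameter of the coarse node is the $m(\lambda)$-th power of the twisted one. Over its reduction, $\kappa_\lambda$ parametrizes the $|G|/m(\lambda)$ rigidifications of one branch.

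* **(M3)** Let $u$ forget the last marking. Removing a marking of type $J$ and stabilizing gives a map $S_{g,(\underline\gamma,J)}\to S'$ of degree $|G|/m(J)$. This operation preserves the derived pushforward $R\pi_*\mathcal V$ along the universal curve and evaluation at the other markings. It is an isomorphism of spin curves over a dense open subset of each stabilized curve.

In §3.3 we construct a map $\Phi:\mathsf H(B)\to H^*(S)$. With $\mathrm{ind}=\operatorname{rank}R\pi_*\mathcal V$, define
$$\Omega_{g,n}(a_1,\dots,a_n)=(-1)^{\mathrm{ind}}\,c_{g,\underline\gamma}\;\mathrm{st}_*\Phi(a_1\times\dots\times a_n)\in H^*(\overline M_{g,n}). \tag{3}$$

**Theorem 3** (cf. [KL, Theorem 4.6]). *The maps $\Omega_{g,n}$ form a cohomological field theory with unit. Explicitly, let $(e_k)$ be a homogeneous basis of $\mathcal H$, and let $(\eta^{kl})$ be the inverse of the matrix $(\langle e_k,e_l\rangle)$. Then:*

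1. *$\Omega_{g,n}$ is equivariant under permutations, with Koszul signs.*
2. *For loop gluing, $u^*\Omega_{g,n}(\mathbf a)=\sum\eta^{kl}\,\Omega_{g-1,n+2}(\mathbf a,e_k,e_l)$.*
3. *For tree gluing, $u^*\Omega_{g,n}(\mathbf a,\mathbf b)=\sum\eta^{kl}\,\Omega_{g_1,n_1+1}(\mathbf a,e_k)\times\Omega_{g_2,n_2+1}(e_l,\mathbf b)$.*
4. *For the forgetful map, $u^*\Omega_{g,n}(\mathbf a)=\Omega_{g,n+1}(\mathbf a,\mathbf 1)$.*
5. *$\Omega_{0,3}(a,b,\mathbf 1)=\langle a,b\rangle$.*

*On narrow insertions, meaning that all $N_{\gamma_j}=0$, these maps agree with those of Fan, Jarvis and Ruan.*

Two normalizations deserve comment. The factor $|G|^g$ is that of [FJR]. It is omitted in the version of [KL] cited here, but axiom 2 requires it. Also, [KL] describe the pairing through primitive cohomology. We use the explicit formula above, which axiom 5 forces once the maps are fixed.

### 3.3. Construction of $\Phi$

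Let $\pi:C\to T$ be a family of stable rigidified spin curves, possibly disconnected, and let $\Sigma$ be the union of the markings. A *chart* consists of:

* a complex of vector bundles $[M\xrightarrow{\alpha}F]$, identified with $R\pi_*\mathcal V$ in the derived category;
* a surjection $q$ from $M$ to the trivial bundle with fibre $B$, representing evaluation at $\Sigma$.

Charts exist. Embed $\mathcal V$ as a subbundle of a $\pi$-acyclic bundle $\mathcal A$, put $\mathcal A'=\mathcal A\oplus\mathcal V|_\Sigma$, and take $\pi_*\mathcal A'\to\pi_*(\mathcal A'/\mathcal V)$.

On the total space $p:M\to T$, the bundle $E=p^*F$ has the section $s(x)=\alpha x$. Call a continuous cosection $\sigma$ of $E$ *admissible* if it satisfies the following two conditions.

* **(a)** $\sigma(x)(\alpha x)=W(qx)$ for all $x\in M$.
* **(b)** If $\alpha x=0$ and $qx=0$, then $\sigma(x)$ is the composite
$$F\to H^1(\mathcal V)\xrightarrow{\,dw(x)\,}H^1(\omega_C)\cong\mathbb C.$$

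In (b), $x$ is a section of $\mathcal V$ on one curve, vanishing at the markings, so $dw(x)$ maps $\mathcal V$ to $\omega_C$. We normalize the last isomorphism so that a polar part goes to minus its total residue.

Suppose that $\alpha x=0$. Apply (a) at $x+ty$, divide by $t$, and let $t\to0$. This gives
$$\sigma(x)(\alpha y)=dW(qx)(qy)\quad\text{for all $y$ in the same fibre of $M$}. \tag{4}$$
It follows that $\sigma(x)\neq0$ whenever $0\ne x\in\ker\alpha$. If $qx\ne0$, use (4) and the surjectivity of $q$. If $qx=0$, use (b), Serre duality, and the fact that $dw(x)\neq0$.

On $q^{-1}A(B)$ we have $\operatorname{Re}\sigma(s)\le0$. By Theorem 1, the only zeros of $s-\sigma^\dagger$ in this set lie on the zero section $T$. For $a\in\mathsf H(B)$, the Thom isomorphism therefore defines $\Phi(a)\in H^*(T)$ by
$$q^*a\cup e(E,s-\sigma^\dagger)=p^*\Phi(a)\cup\tau_M\quad\text{in }H^*_T(M). \tag{5}$$

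**Lemma 4.** *Every chart has an admissible cosection, and $\Phi$ is independent of all choices. It commutes with base change and is multiplicative for disjoint unions of curves.*

*Proof.* A *morphism* of charts is a continuous chain map $\phi$ that induces the identity on the fibrewise cohomology of $\mathcal V$ and satisfies $q'\phi=q$. Admissible cosections pull back along morphisms.

There is a morphism between any two charts. Sheaves of continuous sections of vector bundles have no higher cohomology. Hence the derived isomorphism is represented by a continuous chain map $\phi$ with $q'\phi-q=h\alpha$, for some $h:F\to B$. Write $h=q'k$ with $k:F\to M'$, and subtract the null-homotopic map $(k\alpha,\alpha'k)$ from $\phi$.

*Existence.* Conditions (a) and (b) are preserved by convex combinations. By averaging and a partition of unity, we may work locally on $T$. By the previous paragraph, we may use any chart there.

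Choose a sufficiently positive divisor $D$, supported on disjoint sections that avoid the nodes and markings. Take
$$M=\pi_*\mathcal V(D),\qquad F=\pi_*(\mathcal V(D)/\mathcal V).$$
Using coordinates and frames near $D$, regard elements of $F$ as meromorphic germs with only negative powers. Define
$$\sigma(x)(f)=-\operatorname{Res}_D\int_0^1dw(x-t\alpha x)(f)\,dt.$$
Condition (b) is immediate. Since $x-\alpha x$ is regular along $D$, the residue theorem gives (a):
$$\sigma(x)(\alpha x)=-\operatorname{Res}_D\big(w(x)-w(x-\alpha x)\big)=-\operatorname{Res}_Dw(x)=W(qx).$$

*Independence.* By convexity and (E2), the choices of $\sigma$ and of the metric do not matter.

Suppose that a morphism embeds $[M\to F]$ in $[M'\to F']$. Since $q$ is onto, $M$ has a complement $L\subset\ker q'$. The second chart is then the direct sum of the first and $[L\xrightarrow{1}L]$. Use the cosection pulled back from the first summand and a direct sum metric. By (E1), both sides of (5) are multiplied by $\tau_L$, so $\Phi$ is unchanged.

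For a general morphism $\phi$, both charts embed in $[M'\oplus F\to F'\oplus F]$. The first does so by $x\mapsto(\phi x,\alpha x)$ and $f\mapsto(\phi f,f)$, and the second as a summand.

The last assertions follow by taking pullbacks and direct sums in (5). $\blacksquare$

The sign convention in (b) does not affect $\Phi$. If $\sigma'$ satisfies (a) and has the opposite sign in (b), apply (E2) to $(1-t)\sigma+t\sigma'$ along a path from $0$ to $1$ in $\mathbb C\setminus\{1/2\}$.

### 3.4. Gluing

Let $C\to T$ be obtained from $\tilde C\to T$ by gluing as in (M2). Sections of $\mathcal V$ on $C$ are sections on $\tilde C$ with $x(p_-)=\zeta x(p_+)$.

The graph of $\zeta$ in $V^\lambda\oplus V^{\lambda^{-1}}$ lies in $\{W=0\}$. Its Thom class therefore defines
$$\delta_\lambda\in\mathsf H(V^\lambda\oplus V^{\lambda^{-1}}).$$

**Lemma 5.** $\Phi_C(a)=\Phi_{\tilde C}(a\times\delta_\lambda)$.

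*Proof.* Take a chart $[\tilde M\to F]$ for $\tilde C$, with evaluation $\tilde q=(q,q_+,q_-)$, potential $\tilde W$ and admissible cosection $\tilde\sigma$. Put
$$\ell=q_--\zeta q_+,\qquad M=\ker\ell.$$
The triangle $[M\to F]\to[\tilde M\to F]\xrightarrow{\ell}V^\lambda$ is isomorphic to the one given by the normalization sequence. Thus $([M\to F],q)$ is a chart for $C$.

The restriction $\sigma_0=\tilde\sigma|_M$ satisfies (a), because $w(\zeta z)=-w(z)$. Let $\sigma_1$ be admissible for $C$. We claim that no convex combination of $\sigma_0$ and $\sigma_1$ vanishes at a nonzero $x\in M$ with $\alpha x=0$. There are three cases.

* If $qx\neq0$, use (4), which required only (a).
* If $\tilde qx=0$, condition (b) on the two curves gives $\sigma_0(x)=\sigma_1(x)\ne0$.
* Suppose that $qx=0$ but $\tilde qx\ne0$. For $y\in\tilde M$, the class of $\alpha y$ in $H^1(C,\mathcal V)$ is the coboundary of $\ell(y)$. It is thus represented by the polar part of a meromorphic section $y'$ on $\tilde C$ that is regular at the special points and has values $\tilde qy$ at the markings. The residue theorem for $dw(x)(y')$, followed by (4) on $\tilde C$, gives
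$$\sigma_1(x)(\alpha y)=d\tilde W(\tilde qx)(\tilde qy)=\sigma_0(x)(\alpha y).$$
This is nonzero for some $y$.

By (1) and (E2), we may therefore compute $\Phi_C$ with $\sigma_0$.

Now $(q_+,q_-)^*\delta_\lambda$ is the Thom class of $M\subset\tilde M$. So the left side of (5) for $\tilde C$ and $a\times\delta_\lambda$ is the Gysin pushforward of the left side for $C$ and $a$. This pushforward sends $p^*\Phi_C(a)\cup\tau_M$ to $p^*\Phi_C(a)\cup\tau_{\tilde M}$. $\blacksquare$

### 3.5. Proof of Theorem 3

Since $\mathrm{st}$ is flat, for each gluing or forgetful map $u$ and each $c\in H^*(S)$ we have
$$u^*\mathrm{st}_*c=\mathrm{st}'_*\big([S']\cap c|_{S'}\big), \tag{6}$$
where $\mathrm{st}'$ is the base change of $\mathrm{st}$ and we use Poincaré duality.

**Axiom 1.** This follows from the independence of choices in Lemma 4.

**Axiom 4.** By (M3), a chart over $S_{g,\underline\gamma}$ pulls back to a chart over $S_{g,(\underline\gamma,J)}$. Admissibility is preserved, since (b) can be computed with polar parts in the open set where the two curves agree. Hence $\Phi(a\times\mathbf 1)$ is the pullback of $\Phi(a)$. The degree $|G|/m(J)$ in (M3) cancels the extra factor in $c_{g,(\underline\gamma,J)}$, and (6) gives the axiom.

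**Axiom 5.** Remove the third marking, without stabilizing. The log canonical bundle of the remaining two-pointed line is trivialized by $dz/z$, so $P$ reduces to a $G$-torsor. In particular, the two types must be $\gamma$ and $\gamma^{-1}$, and every such pair occurs.

The pushforward of $\mathcal V$ to $\mathbb P^1$ is $(V^\gamma\otimes\mathcal O)\oplus\mathcal O(-1)^{N-N_\gamma}$. Thus $H^1=0$ and $\mathrm{ind}=N_\gamma$. The residues of $dz/z$ are opposite, so evaluation identifies $H^0$ with the graph of some $\beta\in\zeta G$ acting on $V^\gamma$.

At each point of $S$ we may therefore use the chart
$$M=B=V^\gamma\oplus V^\gamma,\qquad F=V^\gamma,\qquad s(x,y)=y-\beta x.$$
The class $a\times b$ is supported on $A^\circ\times A(V^\gamma)$, where $s$ vanishes only at the origin. By (1) and (E2), we may replace $s-\sigma^\dagger$ by $s$ in (5). This gives
$$\Phi(a\times b\times\mathbf 1)=\int_{V^\gamma}a\cup\beta^*b=\int_{V^\gamma}a\cup\zeta^*b.$$
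Formula (3) averages this over $S$ and multiplies by $(-1)^{N_\gamma}$, giving $\langle a,b\rangle$.

**Axioms 2 and 3.** Let $\tilde\Omega$ denote $\Omega_{g-1,n+2}$ or $\Omega_{g_1,n_1+1}\times\Omega_{g_2,n_2+1}$, extended to non-invariant classes by (3). In both cases, (M1) shows that its normalizing constant on $\tilde S_\lambda$ is
$$c_{g,\underline\gamma}\cdot m(\lambda)^2/|G|.$$
Normalizing the node increases $\mathrm{ind}$ by $N_\lambda$. Hence (6), (M2) and Lemmas 4 and 5 give
$$u^*\Omega_{g,n}(\mathbf a)=\tilde\Omega(\mathbf a\otimes\delta),\qquad\delta=\sum_\lambda(-1)^{N_\lambda}\delta_\lambda. \tag{7}$$

Changing rigidifications is an automorphism over the moduli space of curves. So we may replace $\delta$ in (7) by its $G\times G$-average, which has the form $\sum\delta^{kl}e_k\otimes e_l$. This tensor has even degree, so moving it among the insertions produces no sign.

Apply (7) on $\overline M_{0,4}$ to the insertions $(a,\mathbf 1,b,\mathbf 1)$. By axioms 1, 4 and 5,
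$$\langle a,b\rangle=\sum\delta^{kl}\langle a,e_k\rangle\langle e_l,b\rangle.$$
Since the pairing is perfect, $\delta^{kl}=\eta^{kl}$. Thus (7) gives axioms 2 and 3.

**Narrow insertions.** Here $B=0$ and $\sigma(s)=0$ on $M$. By (b), the restriction of $\sigma$ to $X=Z(s)$ is the algebraic cosection of Chang, Li and Li. Their cycle, pulled back to the rigidified stack $S$, is $0^!_{E,\sigma}[\mathcal N]$. Here $\mathcal N\subset E|_X$ is the normal cone of $X$ in $M$, and $0^!_{E,\sigma}$ is the localized Gysin map on Chow groups [KL13, §2].

They prove that $(-1)^{\mathrm{ind}}$ times its homology class is the Fan–Jarvis–Ruan class [CLL, Theorems 1.2 and 5.6]. Kiem and Li invoke the same result. It remains to identify this homology class with $[S]\cap\Phi(1)=[M]\cap\theta$.

Let $\Gamma\subset E\times\mathbb C$ be the closure of $\{(s(x)/t,t):t\neq0\}$. Its fibres over $1$ and $0$ are $M$ and $\mathcal N$. The tautological section $v$ of $E$ on $\Gamma$ satisfies $s=tv$ and, by continuity, $\sigma(v)=0$. Theorem 1 gives a class $\Theta\in H^{2r}_{S\times\mathbb C}(\Gamma)$.

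The Gysin restrictions of $[\Gamma]\cap\Theta\in H_*(S\times\mathbb C)$ to $t=1$ and $t=0$ agree. Hence
$$[M]\cap\theta=[\mathcal N]\cap\Theta|_{\mathcal N}.$$
On each irreducible component of $\mathcal N$, the map $0^!_{E,\sigma}$ is defined by the Chow version of (2) for the section $v$. One uses the second term if $\sigma$ vanishes on the component, and the first term otherwise. Theorem 2 and the compatibility of cycle classes with Gysin maps [F, Chapter 19] finish the proof. $\blacksquare$

### 3.6. Comparison with Kiem and Li's classes

Kiem and Li use the algebraic cosection of Polishchuk and Vaintrob [PV, §4.2]. It satisfies (a) by construction. Property (b), up to the sign convention, is the Serre duality description by which [PV] determine its common zeros with $s$. So this cosection may be used in (5). We need these facts only for the present comparison.

Kiem and Li represent insertions by classes $\xi\in IH_*(W^{-1}(0))$. Let $a$ be the image of $\xi$ under
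$$IH_*(W^{-1}(0))\to H_*(W^{-1}(0))\cong H^*_{W^{-1}(0)}(B)\to\mathsf H(B).$$
Put $Y=q^{-1}(W^{-1}(0))$. Capping (5) with $[M]$ and applying Theorem 2 gives
$$[S]\cap\Phi(a)=\epsilon_Y(q^*\xi)\cap\theta=s^!_\sigma(q^*\xi).$$
The right side is their class on the moduli stack of spin curves, in broad as well as narrow sectors. As in [KL], no comparison with the analytic theory of [FJR] is claimed for broad sectors.
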